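\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\Zhat}{\hat{\mathbb{Z}}}

\title[Progressions of torsion points]{Arithmetic progressions of torsion points on isogenous abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an abelian scheme of maximal variation and an irreducible subvariety that dominates the base. A theorem of Dill says that if the torsion points on the fibers in one isogeny class are Zariski dense in the subvariety, then its geometric generic fiber is a union of torsion cosets. We give a short proof. Like the earlier proofs, it starts from Serre's theorem on homotheties. Van der Waerden's theorem then produces long arithmetic progressions in the Galois orbits of the torsion points, and by noetherianity a subvariety that contains a long progression contains its whole continuation. No degree estimates, stabilizers, equidistribution, or o-minimality are needed.
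\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the Manin-Mumford conjecture, an irreducible subvariety of an abelian variety in characteristic $0$ in which the torsion points are Zariski dense is a \emph{torsion coset}, that is, the sum of an abelian subvariety and a torsion point. The first proof is due to Raynaud \cite{Raynaud}. Lang had suggested in \cite{Lang} that one should use Galois automorphisms that act on the torsion as homotheties, and Hindry carried out this plan in \cite{Hindry} once Serre had shown that there are many such automorphisms. Among the later proofs are those of Pink and Roessler \cite{PR} and of Pila and Zannier \cite{PZ}.

Zannier asked what happens when the abelian variety is allowed to move in an isogeny class. His conjecture is recorded as Conjecture 1.4 in \cite{Gao}.

\begin{conj}[Zannier]\label{conj:zannier}
Fix a complex abelian variety $A_0$. In a universal family of principally polarized complex abelian varieties with level structure, consider the torsion points of the fibers isogenous to $A_0$. Let $\mathcal{V}$ be an irreducible subvariety in which these points are Zariski dense, and let $S$ be its image in the moduli space. Then $S$ is totally geodesic, and $\mathcal{V}$ is an irreducible component of a subgroup scheme of the restriction of the family to $S$.
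\end{conj}

Habegger treated fibered powers of elliptic surfaces over $\Qbar$ in \cite{Habegger}, and Gao treated the case $\dim S \leq 1$ in \cite{Gao}. Dill obtained the description of the geometric generic fiber of $\mathcal{V}$ over $\Qbar$, for a base of any dimension, by extending Hindry's method to families (Theorem 1.2 in \cite{Dill}). In a recent preprint, Richard and Yafaev obtain a more general result over $\mathbb{C}$ that also describes $S$ (Corollary 1.6 in \cite{RY}). To describe $\mathcal{V}$, they combine a uniform version of Serre's theorem with equidistribution and o-minimality.

Our aim is a simpler proof of Dill's theorem, which reads as follows.

\begin{thm}\label{thm:main}
Let $\pi: \mathcal{A} \to S$ be a principally polarized abelian scheme of relative dimension $g$ over an irreducible variety $S$ over $\Qbar$. Write $\eta$ for the generic point of $S$ and $\xi$ for the geometric generic point given by an algebraic closure of $\Qbar(S)$. Assume that the induced morphism $\rho: S \to A_g$ to the coarse moduli space has finite fiber $\rho^{-1}(\rho(\eta))$.

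Given an abelian variety $A_0$ over $\Qbar$, set
\[ \Sigma = \{x \in \mathcal{A}(\Qbar);\ x \text{ is torsion on } \mathcal{A}_{\pi(x)} \text{ and } \mathcal{A}_{\pi(x)} \text{ is isogenous to } A_0\}. \]
Let $\mathcal{V} \subset \mathcal{A}$ be an irreducible subvariety with $\pi(\mathcal{V}) = S$. If $\Sigma \cap \mathcal{V}$ is Zariski dense in $\mathcal{V}$, then every irreducible component of $\mathcal{V}_\xi$ is a torsion coset of $\mathcal{A}_\xi$.
\end{thm}

The proof occupies Section \ref{sec:mm}. Serre's theorem gives an exponent $c$ such that every $x \in \Sigma$ is Galois conjugate to $u^c x$ for all $u \in \Zhat^{\ast}$. By van der Waerden's theorem, the $c$-th powers in $\Zhat^{\ast}$ contain, for each $k$, a progression $1, 1+Mv, \hdots, 1+kMv$, where $M$ is a positive integer and $v$ is a unit. So if $x$ lies on $\mathcal{V}$, then so do
\[ x,\quad x + Mvx,\quad \hdots,\quad x + kMvx. \]
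For $k$ large in terms of $\mathcal{V}$, noetherianity forces the whole coset $x + \mathbb{Z}Mx$ to lie on $\mathcal{V}$. Since $M$ does not depend on $x$, this property passes to the generic point of $\mathcal{V}$. The theorem then follows because the Zariski closure of a subgroup is an algebraic subgroup.

The first step, Lemma \ref{lem:homothety}, is due to Dill (Lemma 3.2 in \cite{Dill}), as is the idea behind it that a homothety preserves the kernel of every isogeny. We reprove it by counting a single orbit. From there on, the proofs differ. In \cite{Dill}, the order of an isolated torsion point is bounded through iterated intersections, B\'ezout's theorem, and estimates for primes. The positive-dimensional cosets in the fibers are then treated separately, after a reduction to the case of a finite stabilizer. All of this is replaced here by the elementary Lemmas \ref{lem:powers}, \ref{lem:noether}, and \ref{lem:cosets}. The only added ingredient is van der Waerden's theorem, which has a two-page proof \cite{GR}. The Manin-Mumford conjecture is not used: for principally polarized abelian varieties over $\Qbar$, it is reproved as the case where $S$ is a point.

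The use of progressions has two precedents. Brauer applied van der Waerden's theorem to power residues modulo a prime in \cite{Brauer}, and Lemma \ref{lem:powers} is a profinite variant of his argument. Progressions of three Galois conjugates, obtained from Serre's theorem, underlie Ribet's proof of the Manin-Mumford conjecture for curves through almost rational torsion points; see \cite{BR}. We are not aware of an earlier proof that combines long progressions with noetherianity.

In Section \ref{sec:fields}, we note that the same proof works over every algebraically closed field of characteristic $0$. We do not estimate $k$ or $M$, and we make no claim about the quantitative Theorems 1.3--1.6 in \cite{Dill}.

\section{Preliminaries}\label{sec:prelim}

All fields have characteristic $0$. Subvarieties are closed and reduced, and they may be reducible. We write $\mathbb{N} = \{1,2,\hdots\}$ and $\Zhat = \prod_p \mathbb{Z}_p$. The ring $\Zhat$ acts on every abelian torsion group, compatibly with homomorphisms, and a unit of $\Zhat$ maps each subgroup onto itself.

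Multiplication by $n \in \mathbb{Z}$ on an abelian scheme is denoted by $[n]$. For an abelian variety $A$, we write $\hat{A}$ for its dual and $A_{\tors}$ for its group of torsion points over an algebraic closure. If $\varphi: A \to A'$ is an isogeny and $\lambda$ is a polarization of $A'$, then we set $\varphi^{\ast}\lambda = \hat{\varphi} \circ \lambda \circ \varphi \in \Hom(A,\hat{A})$.

We use the following textbook facts about an abelian variety $A$ of dimension $g$ over an algebraically closed field (see \cite{Milne}). Its group of points is divisible. Its torsion points are Zariski dense, and no new ones appear over a larger field. The group $\Hom(A,\hat{A})$ is finitely generated. For any polarization $\lambda$, the group $\Aut(A,\lambda)$ acts faithfully on the $3$-torsion (Proposition 17.5 in \cite{Milne}), and hence
\begin{equation}\label{eq:aut}
|\Aut(A,\lambda)| \leq 3^{4g^2}.
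\end{equation}

Beyond these facts, we quote two theorems. The first is Th\'eor\`eme 2' in No.~136 of \cite{Serre}; see also Th\'eor\`eme 3 in \cite{Wintenberger}. It is the arithmetic input of \cite{Hindry} and \cite{Dill} as well.

\begin{thm}[Serre]\label{thm:serre}
Let $A$ be an abelian variety over a number field $K$. There is $e \in \mathbb{N}$ such that, for every $u \in \Zhat^{\ast}$, some element of $\Gal(\bar{K}/K)$ acts on $A_{\tors}$ as multiplication by $u^e$.
\end{thm}

The second is proven in \cite{vdW} and in \cite{GR}.

\begin{thm}[van der Waerden]\label{thm:vdw}
Let $c, k \in \mathbb{N}$. For every sufficiently large $W \in \mathbb{N}$ and every partition of $\{1,\hdots,W\}$ into at most $c$ classes, some class contains a progression $a, a+d, \hdots, a+kd$ with $d \geq 1$.
\end{thm}

\section{Manin-Mumford with isogenies}\label{sec:mm}

We keep the notation of Theorem \ref{thm:main}. Let $\lambda$ be the polarization of $\mathcal{A}$ and let $\lambda_s$ be its restriction to the fiber $\mathcal{A}_s$.

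Passing to a dense open subset of $S$ affects neither the hypotheses nor $\mathcal{V}_\xi$. Since $\rho$ is generically finite onto the closure of its image, we may therefore assume that its fibers have at most $D$ points for some $D \in \mathbb{N}$. Thus each polarized abelian variety is isomorphic to $(\mathcal{A}_s,\lambda_s)$ for at most $D$ points $s \in S(\Qbar)$.

We choose compatible models of $S$, $(\mathcal{A},\lambda)$, $\mathcal{V}$, and $A_0$ over a number field $K$. As $\Hom(A_0,\hat{A}_0)$ is finitely generated, we can take $K$ so large that all its elements are defined over $K$. Points and homomorphisms are still taken over $\Qbar$. The group $\Gal(\Qbar/K)$ acts on them and preserves $\mathcal{V}(\Qbar)$.

The main step is the following proposition, for which $\Sigma \cap \mathcal{V}$ need not be dense.

\begin{prop}\label{prop:stable}
There is $M \in \mathbb{N}$ such that $(1+jM)x \in \mathcal{V}$ for all $x \in \Sigma \cap \mathcal{V}$ and all $j \in \mathbb{Z}$.
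\end{prop}

Its proof rests on three lemmas. The first carries Serre's theorem from $A_0$ to the isogenous fibers. It is the only place where the hypothesis on $\rho$ is needed.

\begin{lem}\label{lem:homothety}
There is $c \in \mathbb{N}$ such that $u^c x$ is a Galois conjugate of $x$ over $K$ for all $x \in \Sigma$ and all $u \in \Zhat^{\ast}$.
\end{lem}

\begin{proof}
Let $e$ be given by Theorem \ref{thm:serre} for $A_0$ over $K$. Set $n = 3^{4g^2}D$ and $c = e \cdot n!$. Given $x$ and $u$, put $s = \pi(x)$, choose an isogeny $\varphi: A_0 \to \mathcal{A}_s$, and choose $\sigma \in \Gal(\Qbar/K)$ that acts on $(A_0)_{\tors}$ as $u^e$.

Let $P$ be the set of pairs $(s',\varphi')$, where $s' \in S(\Qbar)$ and $\varphi': A_0 \to \mathcal{A}_{s'}$ is an isogeny with
\[ \ker \varphi' = \ker \varphi \qquad \text{and} \qquad (\varphi')^{\ast}\lambda_{s'} = \varphi^{\ast}\lambda_s. \]
The automorphism $\sigma$ preserves $\ker \varphi$ because it acts as a homothety, and it fixes $\varphi^{\ast}\lambda_s$ by the choice of $K$. So conjugation by $\sigma$ permutes $P$.

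For $(s',\varphi') \in P$, the first condition gives $\varphi' = \iota \circ \varphi$ for an isomorphism $\iota: \mathcal{A}_s \to \mathcal{A}_{s'}$. Cancelling the isogenies $\varphi$ and $\hat{\varphi}$ in the second condition gives $\iota^{\ast}\lambda_{s'} = \lambda_s$. Hence there are at most $D$ choices for $s'$ and, by \eqref{eq:aut}, at most $3^{4g^2}$ choices of $\iota$ for each of them. So $|P| \leq n$, and $\tau = \sigma^{n!}$ fixes $(s,\varphi)$. Writing $x = \varphi(y)$ with $y \in (A_0)_{\tors}$, we get
\[ \tau(x) = \varphi(\tau(y)) = \varphi(u^c y) = u^c x. \qedhere \]
\end{proof}

The second lemma finds progressions among these homotheties.

\begin{lem}\label{lem:powers}
Let $c, k \in \mathbb{N}$. There are $M \in \mathbb{N}$ and $v \in \Zhat^{\ast}$ such that $1 + jMv$ is the $c$-th power of an element of $\Zhat^{\ast}$ for $j = 0,\hdots,k$.
\end{lem}

\begin{proof}
Choose $W \geq c$ as in Theorem \ref{thm:vdw} and set $M = c^2 \cdot W!$. For a prime $p$, let $U_p$ be the group of $c$-th powers in $\mathbb{Z}_p^{\ast}$. For each $p$, we have to find $v_p \in \mathbb{Z}_p^{\ast}$ such that $1+jMv_p \in U_p$ for $j = 0,\hdots,k$. Hensel's lemma, applied to $X^c - w$ at $X = 1$, shows that every $w \in 1 + pc^2\mathbb{Z}_p$ lies in $U_p$.

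If $p \leq W$, then $pc^2$ divides $M$, and we take $v_p = 1$.

If $p > W$, then $1,\hdots,W$ and $M$ are units in $\mathbb{Z}_p$, and $1+p\mathbb{Z}_p \subset U_p$. So $\mathbb{Z}_p^{\ast}/U_p$ is a quotient of the cyclic group $\mathbb{F}_p^{\ast}$. It is killed by $c$, and so it has at most $c$ elements. By the choice of $W$, one coset of $U_p$ contains a progression $a, a+d, \hdots, a+kd$ in $\{1,\hdots,W\}$ with $d \geq 1$. Then $v_p = d/(aM)$ is a unit, and
\[ 1 + jMv_p = \frac{a+jd}{a} \in U_p \qquad (j = 0,\hdots,k). \qedhere \]
\end{proof}

The third lemma says that a long progression on $\mathcal{V}$ never leaves $\mathcal{V}$.

\begin{lem}\label{lem:noether}
There is $k \in \mathbb{N}$ with the following property. If $x, y \in \mathcal{A}(\Qbar)$ lie in the same fiber and $x + jy \in \mathcal{V}$ for $j = 0,\hdots,k$, then $x + jy \in \mathcal{V}$ for all integers $j \geq 0$.
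\end{lem}

\begin{proof}
Let $\mu_j: \mathcal{A} \times_S \mathcal{A} \to \mathcal{A}$ be the morphism $(x,y) \mapsto x+jy$. The closed sets $Z_k = \bigcap_{j=0}^{k} \mu_j^{-1}(\mathcal{V})$ form a descending chain in the noetherian space $\mathcal{A} \times_S \mathcal{A}$. Any $k \in \mathbb{N}$ from which the chain is constant has the stated property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Take $c$ from Lemma \ref{lem:homothety} and $k$ from Lemma \ref{lem:noether}, and then take $M$ and $v$ from Lemma \ref{lem:powers}. Let $x \in \Sigma \cap \mathcal{V}$ and set $y = Mvx$. For $j = 0,\hdots,k$, the point $x + jy = (1+jMv)x$ is a Galois conjugate of $x$ over $K$, so it lies on $\mathcal{V}$. Hence $x + jy \in \mathcal{V}$ for all $j \geq 0$. Since $y$ is torsion, its non-negative multiples make up the group $\mathbb{Z}y$. Since $v$ is a unit, $\mathbb{Z}y = \mathbb{Z}Mx$. Thus $x + \mathbb{Z}Mx \subset \mathcal{V}$.
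\end{proof}

It remains to see that only unions of torsion cosets are stable under all the maps $[1+jM]$.

\begin{lem}\label{lem:cosets}
Let $A$ be an abelian variety over an algebraically closed field $\Omega$, let $V \subset A$ be a subvariety, and let $M \in \mathbb{N}$. If $[1+jM](V) \subset V$ for all $j \in \mathbb{Z}$, then every irreducible component $X$ of $V$ is a torsion coset.
\end{lem}

\begin{proof}
Let $L$ be an algebraic closure of $\Omega(X)$ and let $x \in X(L)$ be the corresponding generic point. The Zariski closure $H$ of $\mathbb{Z}Mx$ in $A_L$ is an algebraic subgroup. Its identity component $B$ is an abelian subvariety. By hypothesis, $V_L$ contains $x + \mathbb{Z}Mx$. So it contains $x+H$, and in particular $x + B$.

For $m = M[H:B]$, we have $mx \in B(L)$. As $B(L)$ is divisible, $mx = mb$ for some $b \in B(L)$. Then $t = x - b$ is torsion and $x + B = t + B$.

All torsion points of $A_L$ are defined over $\Omega$, and $B$ is the Zariski closure of its torsion points. Therefore $t \in A(\Omega)$, and $B = (B_0)_L$ for an abelian subvariety $B_0$ of $A$. The torsion coset $t + B_0$ is irreducible, lies in $V$, and contains the generic point of the component $X$. So it equals $X$.
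\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be as in Proposition \ref{prop:stable}. For each $j \in \mathbb{Z}$, the closed set $[1+jM]^{-1}(\mathcal{V})$ contains $\Sigma \cap \mathcal{V}$, so by density it contains $\mathcal{V}$. Hence $[1+jM](\mathcal{V}_\xi) \subset \mathcal{V}_\xi$ for all $j \in \mathbb{Z}$, and we conclude by applying Lemma \ref{lem:cosets} to $\mathcal{V}_\xi \subset \mathcal{A}_\xi$.
\end{proof}

\section{Other base fields}\label{sec:fields}

The field $\Qbar$ entered the proof only through Theorem \ref{thm:serre}, which extends to finitely generated fields by a well-known specialization argument. This gives the following statement. For universal families over $\mathbb{C}$, it is also covered by \cite{RY}.

\begin{thm}
Theorem \ref{thm:main} holds with any algebraically closed field $F$ of characteristic $0$ in place of $\Qbar$.
\end{thm}

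\begin{proof}
We first check Theorem \ref{thm:serre} for an abelian variety $A$ over a finitely generated extension $K$ of $\mathbb{Q}$. Extend $A$ to an abelian scheme $\mathcal{B}$ over a normal irreducible variety $T$ over $\mathbb{Q}$ with function field $K$. Pick a closed point $t \in T$; its residue field $K_0$ is a number field. The kernels of the maps $[n]$, $n \in \mathbb{N}$, on $\mathcal{B}$ are finite \'etale over $T$. So we can identify the groups $A_{\tors}$ and $(\mathcal{B}_t)_{\tors}$ in such a way that the actions of $\Gal(\bar{K}/K)$ and $\Gal(\bar{K}_0/K_0)$ factor through one action of the \'etale fundamental group $\pi_1(T)$. As $T$ is normal, $\Gal(\bar{K}/K) \to \pi_1(T)$ is surjective (Proposition V.8.2 in \cite{SGA1}). Every homothety induced by $\Gal(\bar{K}_0/K_0)$ is therefore also induced by $\Gal(\bar{K}/K)$. Hence the exponent $e$ for $\mathcal{B}_t$ works for $A$.

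Now choose the models in Section \ref{sec:mm} over a finitely generated subfield $K \subset F$, and let $\bar{K}$ be its algebraic closure in $F$. Every element of $\Gal(\bar{K}/K)$ extends to an automorphism of $F$. So Section \ref{sec:mm} applies word for word with $F$ and $\Aut(F/K)$ in place of $\Qbar$ and $\Gal(\Qbar/K)$.
\end{proof}

\end{document}
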